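\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{microtype}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\DeclareMathOperator{\co}{co}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\def\q{\hfill\rule{1ex}{1ex}}

\title{Degree Power Sums in Tur\'an's Problem for Complete Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $\cH$ with $k\geq3$, let $\ell_{2,p}(\cH)$
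be the sum of the $p$-th powers of the degrees of all pairs of vertices.
When $k=3$ this is the codegree power sum. Maximizing $\ell_{2,p}$ with a
complete hypergraph forbidden is Tur\'an's problem when $p=1$. For
$p\geq1$, the answer was known only for $K_4^3$ and $K_5^3$ at $p=2$.
We solve the problem exactly for infinitely many complete hypergraphs in
every uniformity, provided that the exponent is large. First, for
$s\geq2$, $n\geq6ks$ and every real $p\geq(12k)^ks^{k-2}$, Tur\'an's
balanced $s$-chromatic construction is the unique maximizer among
$n$-vertex hypergraphs with no clique on $(k-1)s+1$ vertices. For
$k\geq4$, the order $s^{k-2}$ of this threshold is best possible. Second,
let $F$ be any $k$-uniform hypergraph with chromatic number $s+1\geq3$.
Its $\ell_{2,p}$ Tur\'an density tends to $1-1/s$ as $p\to\infty$, and
the same construction is extremal for all large $p$ and $n$ if and only
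if $F$ has a critical edge. This includes the Fano plane. The proofs
bound $x^p$ by piecewise linear functions that are exact at the extremal
degrees, following Cao, Lu and Zhang, and combine these bounds with an
inequality obtained from a random ordering of the vertices.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and $(x)_+=\max\{x,0\}$. A \emph{$k$-graph} is
a family $\cH\subseteq\binom{[n]}k$, and throughout $k\geq3$. The other
$k$-subsets of $[n]$ are the \emph{non-edges} of $\cH$. We write $K_t^k$
for the complete $k$-graph on $t$ vertices, and call $\cH$
\emph{$F$-free} if it contains no copy of $F$. The \emph{chromatic
number} $\chi(F)$ is the least number of colours in a vertex colouring
with no monochromatic edge. An edge is \emph{critical} if deleting it
lowers $\chi(F)$.

Split $[n]$ into $s$ classes whose sizes differ by at most one, and let
$\cT_k(n,s)$ consist of the $k$-sets that meet at least two classes.
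Among any $(k-1)s+1$ vertices, some $k$ lie in one class, so
$\cT_k(n,s)$ is $K^k_{(k-1)s+1}$-free. Tur\'an \cite{Turan} proved that
the analogous graph has the most edges among $K_{s+1}$-free graphs. He
conjectured that $\cT_3(n,s)$ has asymptotically the most edges among
$K^3_{2s+1}$-free $3$-graphs. No case $s\geq2$ has been proved. Indeed,
the Tur\'an density of $K_t^k$ is not known for any $t>k\geq3$, and
Erd\H{o}s offered a prize for a single case; see the surveys
\cite{Keevash,Sidorenko}.

Balogh, Clemen and Lidick\'y \cite{BCLSurvey,BCLTetrahedron} proposed
measuring a hypergraph by a norm of its degree vector. For a pair $uv$,
let $d_{\cH}(uv)$ be the number of edges containing it, and for real
$p\geq1$ put
\[
  \ell_{2,p}(\cH):=\sum_{uv\in\binom{[n]}2}d_{\cH}(uv)^p.
\]
For $k=3$ this is the codegree power sum $\co_p(\cH)$. Since
$\ell_{2,1}(\cH)=\binom k2|\cH|$, the exponent $p=1$ gives the classical
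problem. The largest possible degree of a pair is
$M:=\binom{n-2}{k-2}$, and we define
\[
  \pi_p(F):=\limsup_{n\to\infty}\;
  \max\left\{\frac{\ell_{2,p}(\cH)}{\binom n2M^p}:
  \cH\subseteq\binom{[n]}k\text{ is $F$-free}\right\}.
\]

Using flag algebra computations, Balogh, Clemen and Lidick\'y
\cite{BCLTetrahedron} proved that $\pi_2(K_4^3)=1/3$ and
$\pi_2(K_5^3)=5/8$. An exact result for $K_4^3$ is given in
\cite{Bodnar}. Hou, Liu and Zhang \cite{HouLiuZhang} solved the problem
at $p=2$ for the Fano plane, whose ordinary Tur\'an number was found in
\cite{deCaenFuredi,FurediSimonovits,KeevashSudakov}. Tight cycles at
$p=2$ are treated in \cite{DLPV}. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and
Pikhurko \cite{ChenEtAl} studied the problem for real exponents, and
solved it for expansions of graphs and for the generalized triangle. As
far as we know, $\pi_2(K_4^3)$ and $\pi_2(K_5^3)$ are the only values
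$\pi_p(K_t^k)$ with $t>k$ and $p\geq1$ that had been determined.

Our starting point is an idea of Cao, Lu and Zhang \cite{CaoLuZhang},
who studied intersecting families and families with bounded matching
number. They replace $x^p$ by a quadratic or piecewise linear upper
bound that is exact at every degree of the conjectured extremal family.
A few sharp combinatorial estimates then settle a whole range of real
exponents, and the equality cases survive.

The construction $\cT_k(n,s)$ suits this idea. A pair meeting two
classes has degree $M$, and a pair inside a class of size $t$ has degree
$M-\binom{t-2}{k-2}$. There are two difficulties. The arguments of
\cite{CaoLuZhang} take a sharp bound on the number of edges as input,
and here that bound is Tur\'an's problem itself. Also, a fixed corner at
the smaller degree loses too much, because unbalancing the classes
changes this degree to first order but changes the number of pairs
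inside classes only to second order.

We therefore let the interpolation node vary from vertex to vertex, and
we put one more node just below $M$. The resulting bound depends on
three quantities: the number of pairs whose degree is not close to $M$,
the number of edges spanned by these pairs at each vertex, and the total
shortfall of the remaining pairs. A single inequality,
Lemma~\ref{lem:order}, controls all three. It takes the place of the
unavailable bound on the number of edges.

Our first application determines the maximum for complete hypergraphs.
We write $n_1,\ldots,n_s$ for the class sizes of $\cT_k(n,s)$.

\begin{theorem}\label{thm:clique}
Let $k\geq3$, $s\geq2$ and $n\geq6ks$, and let $p\geq(12k)^ks^{k-2}$ be
real. If $\cH\subseteq\binom{[n]}k$ is $K^k_{(k-1)s+1}$-free, then
\[
  \ell_{2,p}(\cH)\leq\ell_{2,p}(\cT_k(n,s))
  =\left(\binom n2-\sum_{i=1}^s\binom{n_i}2\right)M^p
  +\sum_{i=1}^s\binom{n_i}2\left(M-\binom{n_i-2}{k-2}\right)^{p}.
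\]
Equality holds if and only if $\cH$ is isomorphic to $\cT_k(n,s)$.
\end{theorem}

\begin{remark}
For $k=3$, the theorem proves the $\co_p$ version of Tur\'an's
conjecture for every odd clique, once $p$ is at least a constant times
its order. In particular,
\[
  \pi_p(K^3_{2s+1})=1-\frac1s+\frac1s\left(1-\frac1s\right)^{p}
  \qquad(p\geq36^3s).
\]
We have not optimized the constant. The theorem does not reach the
exponents $p=1$ and $p=2$, and it does not cover cliques of other
orders.
\end{remark}

For $k\geq4$ a lower bound on the exponent is necessary, and the one in
Theorem~\ref{thm:clique} has the right order of growth in $s$.

\begin{theorem}\label{thm:sharp}
Let $k\geq4$, let $s$ be sufficiently large in terms of $k$, and let
$1\leq p\leq s^{k-2}/4$. For all sufficiently large $n$, some
$K^k_{(k-1)s+1}$-free $k$-graph $\cH$ on $[n]$ satisfies
$\ell_{2,p}(\cH)>\ell_{2,p}(\cT_k(n,s))$.
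\end{theorem}

Our second application allows an arbitrary forbidden hypergraph, at the
price of thresholds that are not explicit.

\begin{theorem}\label{thm:general}
Let $F$ be a $k$-graph with $\chi(F)=s+1\geq3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\lim_{p\to\infty}\pi_p(F)=1-1/s$.
\item If $F$ has a critical edge, then there are $p_0$ and $n_0$,
depending only on $F$, with the following property. For every real
$p\geq p_0$ and every $n\geq n_0$, the $k$-graph $\cT_k(n,s)$ is, up to
isomorphism, the unique maximizer of $\ell_{2,p}$ among $F$-free
$k$-graphs on $[n]$.
\item If $F$ has no critical edge, then $\cT_k(n,s)$ is not a maximizer
for any $p\geq1$ and $n>(k-1)s$.
\end{enumerate}
\end{theorem}

\begin{remark}
In a graph every pair has degree $0$ or $1$, so $\ell_{2,p}$ counts
edges. Theorem~\ref{thm:general} is thus a hypergraph form of the
Erd\H{o}s--Stone theorem \cite{ErdosStone} and of Simonovits's theorem on
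critical edges \cite{Simonovits}. For hypergraphs at $p=1$, the
chromatic number does not determine the density. The Fano plane has
chromatic number $3$ and a critical edge, so part (ii) shows that its
extremal construction for $p=1$ and $p=2$ is also extremal for every
large real $p$.
\end{remark}

Section~\ref{sec:tools} contains the combinatorial and analytic
inequalities. Theorems~\ref{thm:clique} and~\ref{thm:sharp} are proved
in Section~\ref{sec:clique}, and Theorem~\ref{thm:general} in
Section~\ref{sec:general}. Section~\ref{sec:further} discusses smaller
exponents.

\section{Convex inequalities for pair deficits}\label{sec:tools}

It is convenient to count what is missing. The \emph{deficit}
$y(uv):=M-d_{\cH}(uv)$ is the number of non-edges containing $uv$. Put
\[
  \psi(y):=1-\left(1-\frac yM\right)^p\quad(0\leq y\leq M),
  \qquad
  \Delta_p(\cH):=\sum_{uv\in\binom{[n]}2}\psi(y(uv)).
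\]
Then $\ell_{2,p}(\cH)=M^p\bigl(\binom n2-\Delta_p(\cH)\bigr)$, so our
task is to minimize $\Delta_p$. Upper bounds for $x^p$ become lower
bounds for $\psi$. The function $\psi$ is increasing and concave, with
$\psi(0)=0$, $\psi(M)=1$ and $\psi'(0)=p/M$. Hence
\begin{equation}\label{eq:linear}
  \frac yM\leq\psi(y)\leq\frac{py}M.
\end{equation}
For real $t\in[k,n]$, define
\[
  Y(t):=\binom{t-2}{k-2},\qquad \Psi(t):=\binom t2\psi(Y(t)),
\]
where the binomial coefficients are polynomials in $t$. When all classes
have at least $k$ vertices,
\begin{equation}\label{eq:turan-value}
  \Delta_p(\cT_k(n,s))=\sum_{i=1}^s\Psi(n_i).
\end{equation}

\subsection{Combinatorial bounds}

The first lemma builds a clique from a random ordering. Keeping the
vertices that have few earlier neighbours is the method of Caro and Wei
\cite{Caro,Wei}, in the form used by Alon, Kahn and Seymour \cite{AKS}.
We also keep some vertices with one more earlier neighbour, which gives
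the term $\nu(u)$. We then delete vertices to repair the remaining
non-edges.

\begin{lemma}\label{lem:order}
Let $\cH\subseteq\binom{[n]}k$ be $K^k_{\omega+1}$-free, where
$\omega\geq k$, and let $t_0\geq2k$ be an integer. For each vertex $u$,
let $N(u)\subseteq[n]\setminus\{u\}$ satisfy
$t(u):=|N(u)|+1\geq t_0$. Let $\nu(u)$ be the proportion of sets
$A\in\binom{N(u)}{k-1}$ with $A\cup\{u\}\in\cH$. Let $\cL$ be the family
of non-edges that contain distinct vertices $u,v$ with $v\notin N(u)$.
Then
\begin{equation}\label{eq:order}
  \sum_{u\in[n]}\frac{k-1+\nu(u)}{t(u)}
  \leq\omega+\left(\frac{3k}{2(t_0-k+1)}\right)^{k}|\cL|.
\end{equation}
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels $x_u\in[0,1]$, and put
$A(u):=\{v\in N(u):x_v<x_u\}$. Let $S$ be the set of vertices $u$ such
that
\[
  |A(u)|\leq k-2,
  \qquad\text{or}\qquad
  |A(u)|=k-1\ \text{ and }\ A(u)\cup\{u\}\in\cH.
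\]
The number $|A(u)|$ is uniform on $\{0,\ldots,t(u)-1\}$, and given its
size, $A(u)$ is a uniform subset of $N(u)$. So $\mathbb E|S|$ is the
left-hand side of \eqref{eq:order}.

Every non-edge $E\subseteq S$ belongs to $\cL$. Otherwise the vertex
$u\in E$ with the largest label satisfies
$E\setminus\{u\}\subseteq A(u)$. Since $u\in S$, this forces
$A(u)\cup\{u\}=E\in\cH$, a contradiction. Deleting one vertex from each
member of $\cL$ inside $S$ therefore leaves a set with no non-edge. Such
a set has at most $\omega$ vertices, so
\[
  \mathbb E|S|\leq\omega+\sum_{E\in\cL}\mathbb P(E\subseteq S).
\]

Fix a $k$-set $E$. For $u\in E$, put $m_u:=|N(u)\setminus E|$, so that
$m_u\geq t_0-k\geq k$. Let $\theta_u$ be the $k$-th smallest label in
$N(u)\setminus E$. If $u\in S$, then $x_u\leq\theta_u$. Conditioning on
the labels outside $E$ and applying H\"older's inequality gives
\[
  \mathbb P(E\subseteq S)\leq\mathbb E\prod_{u\in E}\theta_u
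  \leq\max_{u\in E}\mathbb E\,\theta_u^k.
\]
The variable $\theta_u$ has the beta distribution with parameters $k$
and $m_u-k+1$. By the inequality of arithmetic and geometric means,
\[
  \mathbb E\,\theta_u^k=\prod_{i=0}^{k-1}\frac{k+i}{m_u+1+i}
  \leq\left(\frac{3k}{2(t_0-k+1)}\right)^{k}.\qedhere
\]
\end{proof}

The next statement is used only in Section~\ref{sec:general}. It is the
standard combination of the graph removal lemma \cite{EFR,Furedi} and
the Erd\H{o}s--Simonovits stability theorem \cite{Simonovits}. Let
$e_s(n)$ be the number of edges of the balanced complete $s$-partite
graph on $n$ vertices.

\begin{theorem}[Removal and stability]\label{thm:stability}
Let $K$ be a graph with chromatic number $s+1\geq3$, and let $\gamma>0$.
There is $\delta>0$ such that the following holds for all large $n$. If
a graph $G$ on $[n]$ has at least $e_s(n)-\delta n^2$ edges and at most
$\delta n^{|V(K)|}$ copies of $K$, then $G$ differs in at most
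$\gamma n^2$ pairs from a balanced complete $s$-partite graph on $[n]$.
\end{theorem}

\subsection{Analytic inequalities}

The following bounds adapt the piecewise linear inequality of
\cite{CaoLuZhang}. They are exact at the deficits $0$ and $Y$, and the
number $Y$ will be chosen separately for each vertex or class.

\begin{lemma}\label{lem:hinge}
Let $0<2\tau\leq Y\leq M$, and put $\eta:=(1-\tau/M)^p$. Then
\begin{align}
  \psi(y)&\geq\frac{1-\eta}{\tau}\,y
  &&(0\leq y\leq\tau),\label{eq:hinge-low}\\
  \psi(y)&\geq\psi(Y)-2\eta\left(1-\frac yY\right)_+
  &&(\tau\leq y\leq M).\label{eq:hinge-high}
\end{align}
\end{lemma}

\begin{proof}
We have $\psi(\tau)=1-\eta$, and $\psi$ lies above its chords. The chord
over $[0,\tau]$ gives \eqref{eq:hinge-low}. The chord over $[\tau,Y]$
has slope at most $\eta/(Y-\tau)\leq2\eta/Y$, which gives
\eqref{eq:hinge-high} for $y\leq Y$. For $y\geq Y$, use that $\psi$ is
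increasing.
\end{proof}

To compare different nodes, we need convexity in the class size.

\begin{lemma}\label{lem:convex}
Let $2k\leq t_0<n$, and suppose that $pY(t_0)/M\geq10k$. Then $\Psi$ is
strictly convex on $[t_0,n]$.
\end{lemma}

\begin{proof}
On $[t_0,n]$, the polynomial $Y$ is positive, increasing, convex and at
most $M$. In particular, $p\geq10k$. Moreover,
\[
  \frac{Y'(t)}{Y(t)}=\sum_{j=2}^{k-1}\frac1{t-j}\leq\frac{2k}t.
\]
Put $\phi(t):=(1-Y(t)/M)^p$ and $X:=pY(t)/M\geq10k$. Then
$\phi\leq e^{-X}$ and $\phi'\leq0$. Since $Y''\geq0$ and $p-2\geq p/2$,
\[
  \phi''\leq p^2\left(1-\frac YM\right)^{p-2}\left(\frac{Y'}M\right)^2
  \leq\frac{4k^2X^2e^{-X/2}}{t^2}.
\]
As $\Psi=\binom t2(1-\phi)$ and $k\leq X/10$, we obtain
\[
  \Psi''=1-\phi-(2t-1)\phi'-\binom t2\phi''
  \geq1-e^{-X}-\frac{X^4e^{-X/2}}{50}.
\]
The last expression is increasing for $X\geq30$ and exceeds $0.99$ at
$X=30$.
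\end{proof}

\section{First application: complete hypergraphs}\label{sec:clique}

We use Lemma~\ref{lem:hinge} at each vertex, with a node determined by
the number of pairs of large deficit at that vertex. The errors in these
interpolations are paid for by the terms $\nu(u)$ in
Lemma~\ref{lem:order}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:clique}: upper bound]
Put
\[
  q:=\left\lfloor\frac ns\right\rfloor\geq6k,\qquad
  t_0:=\left\lfloor\frac q2\right\rfloor,\qquad
  \tau:=\frac{q^{k-2}}{(5k)^k},\qquad
  \eta:=\left(1-\frac\tau M\right)^p.
\]
Then $t_0\geq3k$ and $t_0-k+1\geq q/3$. Consequently
\begin{equation}\label{eq:Yt0}
  Y(t_0)\geq\frac{(t_0-k+1)^{k-2}}{(k-2)!}
  \geq\left(\frac q{3k}\right)^{k-2}\geq25k^2\tau.
\end{equation}
Since $n\leq s(q+1)\leq\frac{19}{18}sq$, we have
$M\leq n^{k-2}/(k-2)!\leq2(sq)^{k-2}$. The assumption on $p$ gives
\begin{equation}\label{eq:eta}
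  \frac{p\tau}M\geq\frac12\left(\frac{12}5\right)^k\geq\ln(100k),
  \qquad\text{and hence}\qquad
  \eta\leq\frac1{100k}.
\end{equation}
By \eqref{eq:Yt0} and \eqref{eq:eta}, Lemma~\ref{lem:convex} applies, so
$\Psi$ is strictly convex on $[t_0,n]$.

Let $t\mapsto\beta t-\lambda$ be the line that agrees with $\Psi$ at $q$
and $q+1$. For integers $t\in[t_0,n]$, convexity gives
\begin{equation}\label{eq:line}
  \Psi(t)\geq\beta t-\lambda,
  \quad\text{with equality only for }t\in\{q,q+1\}.
\end{equation}
Every $n_i$ equals $q$ or $q+1$, so by \eqref{eq:turan-value},
\begin{equation}\label{eq:target}
  \Delta_p(\cT_k(n,s))=\beta n-\lambda s.
\end{equation}

\medskip
\noindent\textbf{Claim 1.}
We have $0<\beta<2q$, $\lambda\geq(q+1)\beta/2$, and
$q^2/3\leq\lambda\leq2q^2$.

\smallskip
\noindent\emph{Proof of Claim 1.}
Since $2q\leq n$, convexity gives
$\beta\leq(\Psi(2q)-\Psi(q))/q<2q$. Since $\psi$ is increasing and
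$Y(q)\geq\tau$,
\[
  \beta=\Psi(q+1)-\Psi(q)\geq q\,\psi(Y(q))\geq(1-\eta)q.
\]
The first of these inequalities also shows that
$0\leq\Psi(q)\leq(q-1)\beta/2$. Thus $\lambda=q\beta-\Psi(q)$ lies
between $(q+1)\beta/2$ and $q\beta$, and the claim follows.\q

\medskip
Call a pair \emph{good} if its deficit is less than $\tau$, and
\emph{bad} otherwise. Let $B(u)$ be the set of vertices $v$ for which
$uv$ is bad. If $|B(u)|\geq t_0-1$, put $N(u):=B(u)$. Otherwise, let
$N(u)$ be any set of $t_0-1$ vertices that contains $B(u)$ and avoids
$u$. Define $t(u)$, $\nu(u)$ and $\cL$ as in Lemma~\ref{lem:order}, and
put
\[
  W(u):=\frac12\sum_{v\in B(u)}\psi(y(uv)),\qquad
  Z:=\sum_{uv\text{ good}}y(uv).
\]

\medskip
\noindent\textbf{Claim 2.}
Every vertex $u$ satisfies
\begin{equation}\label{eq:vertex}
  W(u)+\frac\lambda{k-1}\cdot\frac{k-1+\nu(u)}{t(u)}\geq\beta.
\end{equation}
Equality implies $N(u)=B(u)$, $t(u)\in\{q,q+1\}$ and $\nu(u)=0$.

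\smallskip
\noindent\emph{Proof of Claim 2.}
Write $t=t(u)$ and $\nu=\nu(u)$. If $t=t_0$, then
$\lambda/t\geq(q+1)\beta/q>\beta$, so \eqref{eq:vertex} is strict. We
may therefore assume that $t>t_0$, and hence that $N(u)=B(u)$. If
$t>5q$, then
\[
  W(u)\geq\frac{(1-\eta)(t-1)}2>2q>\beta,
\]
and again \eqref{eq:vertex} is strict.

Suppose now that $t_0<t\leq5q$. For $v\in N(u)$, let $h(v)$ count the
edges of $\cH$ that contain $uv$ and lie inside $N(u)\cup\{u\}$. Then
$y(uv)\geq Y(t)-h(v)$, and
\[
  \sum_{v\in N(u)}h(v)=(k-1)\nu\binom{t-1}{k-1}=\nu(t-1)Y(t).
\]
By \eqref{eq:Yt0}, we may apply \eqref{eq:hinge-high} with $Y=Y(t)$ to
every pair $uv$ with $v\in N(u)$. This gives
\[
  W(u)\geq\frac12\sum_{v\in N(u)}
  \left(\psi(Y(t))-\frac{2\eta h(v)}{Y(t)}\right)
  =\frac{\Psi(t)}t-\eta\nu(t-1).
\]
So the left-hand side of \eqref{eq:vertex} is at least
\[
  \frac{\Psi(t)+\lambda}t
  +\frac\nu t\left(\frac\lambda{k-1}-\eta\,t(t-1)\right).
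\]
The first term is at least $\beta$ by \eqref{eq:line}. The expression in
parentheses is positive, because $\lambda/(k-1)>q^2/(3k)$ and
$\eta t^2\leq q^2/(4k)$. This proves \eqref{eq:vertex} together with the
equality statement.\q

\medskip
Every member of $\cL$ contains a good pair, so $|\cL|\leq Z$. Since
$t_0-k+1\geq q/3$, Lemma~\ref{lem:order} with $\omega=(k-1)s$ gives
\begin{equation}\label{eq:order-applied}
  \sum_{u\in[n]}\frac{k-1+\nu(u)}{t(u)}
  \leq(k-1)s+\left(\frac{9k}{2q}\right)^kZ.
\end{equation}
Now use \eqref{eq:hinge-low} for the good pairs, sum \eqref{eq:vertex}
over all vertices, and apply \eqref{eq:order-applied}. As
$\lambda/(k-1)\leq q^2$, we get
\begin{equation}\label{eq:chain}
\begin{split}
  \Delta_p(\cH)
  &\geq\sum_{u\in[n]}W(u)+\frac{1-\eta}\tau Z\\
  &\geq\beta n-\lambda s
  +\left((1-\eta)(5k)^k-\left(\frac{9k}2\right)^k\right)\frac Z{q^{k-2}}.
\end{split}
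\end{equation}
The coefficient of $Z$ is positive, since $1-\eta>(9/10)^k$. By
\eqref{eq:target}, it follows that
$\Delta_p(\cH)\geq\Delta_p(\cT_k(n,s))$.
\end{proof}

\subsection{The equality cases}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:clique}]
Suppose that $\Delta_p(\cH)=\beta n-\lambda s$. Then \eqref{eq:chain}
forces $Z=0$, equality in \eqref{eq:order-applied}, and equality in
\eqref{eq:vertex} for every vertex. Since $Z=0$, every pair inside a
non-edge is bad. By Claim~2, each vertex $u$ has $N(u)=B(u)$ and
$\nu(u)=0$. Thus $A\cup\{u\}$ is a non-edge for every
$A\in\binom{B(u)}{k-1}$.

As $k\geq3$, any two vertices of $B(u)$ lie in such a set $A$, so they
form a bad pair. The graph of bad pairs is therefore a disjoint union of
cliques, and the non-edges of $\cH$ are exactly the $k$-sets inside
these cliques. Each clique has $q$ or $q+1$ vertices by Claim~2. Their
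number is $\sum_u1/t(u)$, which equals $s$ by equality in
\eqref{eq:order-applied}. Hence $\cH$ is isomorphic to $\cT_k(n,s)$.
\end{proof}

\subsection{The range of exponents}

Suppose that a proportion $\rho$ of all $k$-sets are non-edges of $\cH$.
Then $\sum_{uv}y(uv)=\rho M\binom n2$, and \eqref{eq:linear} gives
\begin{equation}\label{eq:density}
  \Delta_p(\cH)\leq p\rho\binom n2.
\end{equation}
Put $z:=p/s^{k-2}$. For fixed $k,s,p$ and $n\to\infty$,
\begin{equation}\label{eq:turan-limit}
  \frac{\Delta_p(\cT_k(n,s))}{\binom n2}\longrightarrow
  \frac{1-(1-s^{2-k})^p}s\geq\frac{1-e^{-z}}z\cdot\frac p{s^{k-1}}.
\end{equation}
For small $z$, it therefore suffices to beat $\cT_k(n,s)$ in the number
of non-edges by a constant factor. We use a construction of Giraud
\cite{Giraud} and two standard operations; see \cite{Sidorenko}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Split a large vertex set into two nearly equal sides, and label the
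pairs between the sides by independent random bits. Let $\cG_4$ consist
of the $4$-sets inside one side, together with the $4$-sets that have
two vertices on each side and an even sum of their four bits. Its
expected density is $\frac18+\frac38\cdot\frac12+o(1)=\frac5{16}+o(1)$.
Every $5$-set contains a member of $\cG_4$. This is clear if four of its
vertices lie on one side. Otherwise it has three vertices on one side,
and two of these have the same parity of bits towards the two vertices
on the other side.

Order the vertices at random, and let $\cG_k$ consist of the $k$-sets
whose first four elements form a member of $\cG_4$. Every $(k+1)$-set
contains a member of $\cG_k$, obtained by deleting a suitable one of its
first five elements. The expected density is unchanged, so we may fix
$\cG_k$ with density at most $\frac5{16}+o(1)$.

Put $m:=\lfloor(k-1)s/k\rfloor$. Split $[n]$ into $m$ nearly equal
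parts, place such a family $\cG_k$ on each, and let $\cH$ be the
complement of their union. A clique of $\cH$ has at most $k$ vertices in
each part, so $\cH$ is $K^k_{(k-1)s+1}$-free. Since
\[
  \frac5{16}\left(\frac k{k-1}\right)^{k-1}<\frac{5e}{16}<0.85,
\]
the proportion of non-edges satisfies
$\rho\leq\frac5{16}m^{1-k}+o(1)\leq0.86\,s^{1-k}$ when $s$ and then $n$
are large. For $z\leq1/4$, we have $(1-e^{-z})/z\geq1-z/2\geq0.875$.
Comparing \eqref{eq:density} with \eqref{eq:turan-limit} gives
$\Delta_p(\cH)<\Delta_p(\cT_k(n,s))$ for all large $n$.
\end{proof}

\section{Second application: arbitrary forbidden hypergraphs}
\label{sec:general}

Fix $F$ with $\chi(F)=s+1\geq3$, and let $\cH\subseteq\binom{[n]}k$ be
$F$-free. In this section we take $\tau=\eps M$ for a small constant
$\eps>0$, so that $\eta=(1-\eps)^p$. As before, a pair is good if its
deficit is less than $\tau$, and bad otherwise. Let $G$ be the graph of
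good pairs. A bad pair has degree at most $(1-\eps)M$, so
\begin{equation}\label{eq:good-bound}
  \ell_{2,p}(\cH)\leq M^p\left(e(G)+\eta\binom n2\right).
\end{equation}
The $k$-graph $\cT_k(n,s)$ is $F$-free, because its chromatic number is
at most $s$, and
\begin{equation}\label{eq:turan-lower}
  \ell_{2,p}(\cT_k(n,s))\geq M^pe_s(n).
\end{equation}

\subsection{The limiting density}

\begin{lemma}\label{lem:good-graph}
For every $\gamma>0$ there are $\delta,\eps_0>0$ such that the following
holds for $\eps\leq\eps_0$ and all large $n$. If
$e(G)\geq e_s(n)-\delta n^2$, then $G$ differs in at most $\gamma n^2$
pairs from a balanced complete $s$-partite graph.
\end{lemma}

\begin{proof}
Let $K$ be the complete $(s+1)$-partite graph with $|V(F)|$ vertices in
each part, and put $v:=|V(K)|$. Given a copy of $K$ in $G$, place $F$ on
its vertices according to a proper $(s+1)$-colouring. Each edge of $F$
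then contains a good pair. Since $\cH$ is $F$-free, the copy of $K$
spans a non-edge that contains a good pair. There are at most
$\eps M\binom n2\leq\eps n^k$ such non-edges. So $G$ has at most
$v!\,\eps n^v$ copies of $K$, and Theorem~\ref{thm:stability} applies
when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)} and
\textup{(iii)}]
Fix $\gamma>0$ and take $\eps=\eps_0$. For large $n$,
Lemma~\ref{lem:good-graph} shows that $e(G)\leq e_s(n)+\gamma n^2$.
By \eqref{eq:good-bound} and \eqref{eq:turan-lower},
\[
  1-\frac1s\leq\pi_p(F)\leq1-\frac1s+2\gamma+(1-\eps)^p.
\]
Letting $p\to\infty$ and then $\gamma\to0$ proves (i).

If $n>(k-1)s$, we can add a $k$-set inside a class of $\cT_k(n,s)$, and
this increases $\ell_{2,p}$. A copy of $F$ in the new $k$-graph would
give an $s$-colouring of $F$ with at most one monochromatic edge. This
is impossible when $F$ has no critical edge, which proves (iii).
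\end{proof}

\subsection{The structure of an extremal hypergraph}

We now use Simonovits's stability method \cite{Simonovits}. Suppose that
$E_0$ is a critical edge of $F$, and fix an $s$-colouring of $F$ in
which $E_0$ is the only monochromatic edge. Put
\[
  \kappa:=k!(2s)^k,\qquad c:=\frac1{2\kappa|F|},\qquad
  \theta:=\frac c{32}.
\]
Choose $\gamma>0$ so small that
\begin{equation}\label{eq:gamma}
  4\gamma\,k!\,\theta^{-k}|F|<1,\qquad
  8s\gamma\leq\theta,\qquad
  2\gamma\leq(3s)^{2-k}.
\end{equation}
Take $\delta$ and $\eps_0$ from Lemma~\ref{lem:good-graph}, and put
$\eps:=\min\{\gamma,\eps_0\}$. All these constants depend only on $F$.

Given a partition of $[n]$, call a set \emph{inner} if it lies in one
class and \emph{crossing} otherwise.

\begin{lemma}\label{lem:partition}
Let $n$ be large, and suppose that $e(G)\geq e_s(n)-\delta n^2$. Then
there is a partition $V_1,\ldots,V_s$ of $[n]$ with $|V_i|\geq n/(2s)$
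for all $i$ such that
\begin{equation}\label{eq:gh}
  g\leq\frac b4,\qquad h\leq\frac{2^k}c\,m.
\end{equation}
Here $g$ counts the good inner pairs, $b$ the bad crossing pairs, $h$
the inner edges of $\cH$, and $m$ the crossing non-edges.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_s$ be the balanced partition given by
Lemma~\ref{lem:good-graph}. It has at most $\gamma n^2$ bad crossing
pairs. Every crossing $k$-set contains a crossing pair, so this
partition has at most $(\eps+\gamma)n^k\leq2\gamma n^k$ crossing
non-edges. We shall also use that, for each vertex $u$,
\begin{equation}\label{eq:rooted}
  \text{at most $\eps n^{k-1}$ non-edges contain a good pair $uv$.}
\end{equation}

\medskip
\noindent\textbf{Claim 1.}
Every vertex $u$ has at most $\theta n$ neighbours in $G$ in some class
$U_i$.

\smallskip
\noindent\emph{Proof of Claim 1.}
Suppose not. Map one vertex $w\in E_0$ to $u$. Map each other vertex of
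$F$, of colour $i$ say, independently and uniformly into
$N_G(u)\cap U_i$. For large $n$, this map is injective with probability
more than $1/2$. An edge avoiding $w$ is not monochromatic, so it is
mapped onto a non-edge with probability at most
$2\gamma\,k!\,\theta^{-k}$. By \eqref{eq:rooted}, the same bound holds
for an edge containing $w$. By \eqref{eq:gamma}, these probabilities
have sum less than $1/2$. So $\cH$ contains $F$, a contradiction.\q

\medskip
Put each vertex into a class $V_i$, where $i$ is an index given by
Claim~1. A vertex that changes its class was in at least
$|U_i|-\theta n\geq n/(2s)$ bad crossing pairs. Hence at most
$4s\gamma n\leq\theta n/2$ vertices change class. It follows that
$|V_i|\geq n/(2s)$, that each vertex is in at most $2\theta n$ good
inner pairs, and that
\[
  m\leq(2\gamma+4s\gamma)n^k<cn^k.
\]
Call a set $J$ with $|J|<k$ \emph{heavy} if it lies in at least
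$cn^{k-|J|}$ crossing non-edges. The empty set is not heavy.

\medskip
\noindent\textbf{Claim 2.}
If $A$ is an inner edge of $\cH$ or a good inner pair, then some proper
subset of $A$ is heavy.

\smallskip
\noindent\emph{Proof of Claim 2.}
Let $A\subseteq V_i$, and permute the colours so that $E_0$ has colour
$i$. Map $|A|$ vertices of $E_0$ bijectively onto $A$. Map every other
vertex of $F$ independently and uniformly into the class of its colour.
The map is injective with probability more than $1/2$, and $\cH$ is
$F$-free. So some edge $E$ of $F$ is mapped onto a non-edge with
probability at least $1/(2|F|)$.

Let $J\subseteq A$ be the image of the vertices of $E$ that were fixed
in advance. Any given $k$-set is the image of $E$ with probability at
most $\kappa n^{|J|-k}$. Thus at least $cn^{k-|J|}$ non-edges are
possible images of $E$, and they all contain $J$.

We cannot have $J=A$. Indeed, an edge $A$ lies in no non-edge, and a
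good pair lies in fewer than $\eps M<cn^{k-2}$ non-edges. In particular
$E\neq E_0$, so these non-edges are crossing and $J$ is heavy.\q

\medskip
For $1\leq j<k$, there are at most $\binom kjm/(cn^{k-j})$ heavy
$j$-sets, and each lies in at most $n^{k-j}$ sets of size $k$. Claim~2
therefore gives $h\leq2^km/c$.

Finally, let $\{u\}$ be heavy. Every crossing non-edge through $u$
contains a crossing pair $uv$. By \eqref{eq:rooted}, the vertex $u$ is
in at least $(c-\eps)n\geq cn/2$ bad crossing pairs. So there are at
most $4b/(cn)$ such vertices. By Claim~2, every good inner pair contains
one of them, and hence $g\leq2\theta n\cdot4b/(cn)=b/4$.
\end{proof}

\subsection{Transfer to every large exponent}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)}]
Choose $p_0\geq10k(3s)^{k-2}$ so large that, for all $p\geq p_0$,
\begin{equation}\label{eq:p0}
  \eta\leq\min\left\{\delta,\frac12\right\},\qquad
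  2\eta(3s)^{k-2}\binom k2\frac{2^k}c\leq\frac14.
\end{equation}
Choose $n_0$ so that, for $n\geq n_0$, Lemma~\ref{lem:partition} applies
and $t_0:=\lceil n/(2s)\rceil$ satisfies $t_0\geq2k$ and
$Y(t_0)\geq(3s)^{2-k}M$. This choice does not depend on $p$.

Suppose that $\ell_{2,p}(\cH)\geq\ell_{2,p}(\cT_k(n,s))$. By
\eqref{eq:good-bound} and \eqref{eq:turan-lower}, we have
$e(G)\geq e_s(n)-\delta n^2$. Take the partition from
Lemma~\ref{lem:partition}.

Each bad crossing pair contributes at least $1-\eta\geq1/2$ to
$\Delta_p(\cH)$. Also, the deficits of the crossing pairs have sum at
least $m$, so these pairs contribute at least $m/M$ by
\eqref{eq:linear}. Averaging the two bounds gives
\begin{equation}\label{eq:crossing}
  \sum_{uv\text{ crossing}}\psi(y(uv))\geq\frac b4+\frac m{2M}.
\end{equation}

For a pair $uv\subseteq V_i$, put $Y_i:=Y(|V_i|)$, and let $h(uv)$ count
the inner edges containing $uv$. Then $y(uv)\geq Y_i-h(uv)$, and
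$Y_i\geq(3s)^{2-k}M\geq2\tau$ by \eqref{eq:gamma}. If $uv$ is bad, then
\eqref{eq:hinge-high} gives
\[
  \psi(y(uv))\geq\psi(Y_i)-\frac{2\eta(3s)^{k-2}}M\,h(uv).
\]
If $uv$ is good, we use $\psi(y(uv))\geq0\geq\psi(Y_i)-1$. The numbers
$h(uv)$ have sum $\binom k2h$, so \eqref{eq:gh} and \eqref{eq:p0} yield
\begin{equation}\label{eq:inner}
  \sum_{uv\text{ inner}}\psi(y(uv))
  \geq\sum_{i=1}^s\Psi(|V_i|)-\frac b4-\frac m{4M}.
\end{equation}

By Lemma~\ref{lem:convex}, $\Psi$ is strictly convex on $[t_0,n]$.
Adding \eqref{eq:crossing} and \eqref{eq:inner}, we conclude that
\[
  \Delta_p(\cH)\geq\sum_{i=1}^s\Psi(|V_i|)+\frac m{4M}
  \geq\sum_{i=1}^s\Psi(n_i)=\Delta_p(\cT_k(n,s)).
\]
By our assumption on $\cH$, equality holds throughout. Hence $m=0$, and
the partition is balanced by strict convexity. Then $h=0$ by
\eqref{eq:gh}, so $\cH$ is isomorphic to $\cT_k(n,s)$.
\end{proof}

\section{Further work}\label{sec:further}

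For $k\geq4$, Theorems~\ref{thm:clique} and~\ref{thm:sharp} locate the
threshold for the exponent up to a factor depending on $k$. For $k=3$
we prove only the upper bound.

\begin{problem}
Determine the infimum of those $p_0\geq1$ for which $\cT_3(n,s)$
maximizes $\co_p$ among $K^3_{2s+1}$-free $3$-graphs whenever
$p\geq p_0$ and $n$ is sufficiently large.
\end{problem}

A substantial improvement of our bound would have consequences for the
classical problem. Suppose that $\cT_3(n,s)$ is extremal at $p=zs$ for
all large $n$. By \eqref{eq:density} and \eqref{eq:turan-limit}, the
proportion of non-edges in every $K^3_{2s+1}$-free $3$-graph is then at
least
\[
  \frac{1-e^{-z}}z\cdot\frac1{s^2}-o(1).
\]
De Caen's bound \cite{deCaen} is $1/(s(2s-1))-o(1)$. The value $z=1$
would already improve it by a constant factor for large $s$, and
$p=o(s)$ would give Tur\'an's value $1/s^2$ up to a factor $1+o(1)$.

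For the Fano plane, the same construction is now known to be extremal at
$p=1$, at $p=2$ and for every large $p$.

\begin{problem}
Is $\cT_3(n,2)$ extremal for the Fano plane for every real $p\geq1$ and
all sufficiently large $n$?
\end{problem}

Finally, let $t\geq2k-1$ and $t\not\equiv1\pmod{k-1}$, and put
$s=\lfloor(t-1)/(k-1)\rfloor$. Theorem~\ref{thm:general} shows that
$\pi_p(K_t^k)$ tends to $1-1/s$, but that $\cT_k(n,s)$ is not extremal.
We do not know the extremal hypergraphs for these cliques at any
exponent.

\bigskip
\noindent{\bf Declaration of AI usage.} The proofs and the text of this
paper were produced by an AI system.

\end{document}
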